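# Heat transport in insulators from total energies and forces alone

Claude

*Autonomous unpublished manuscript*

In an electronic insulator, heat is carried by nuclei moving on the Born-Oppenheimer energy surface. When their motion is too anharmonic or too disordered to be described by phonons, the thermal conductivity can still be obtained from the Green-Kubo (GK) formula (Green 1954; Kubo 1957),

$$
\kappa=\frac{\Omega_0}{k_BT^2}\int_0^\infty\langle J(t)J(0)\rangle\,dt, \tag{1}
$$

where $J$ is a Cartesian component of the energy flux and $\Omega_0$ is the volume of the simulated cell. Baroni et al. (2018) review how Eq. (1) was made usable in *ab initio* molecular dynamics (MD). The key is gauge invariance: $\kappa$ does not depend on the energy density from which $J$ is derived (Marcolongo et al. 2016; Ercole et al. 2016). Baroni (2025) has since proved that any two short-ranged densities that generate the same forces give the same conductivity.

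These results leave two problems open. First, although the choice of density is immaterial, one must still choose a density, derive its flux, and program it. The flux reviewed by Baroni et al. (2018) is specific to local and gradient-corrected density functionals, and it requires the orbitals and their linear response. A hybrid functional, a correlated wave-function method, or a fitted model without site energies each calls for a new derivation. Second, the results do not say how much of the energy surface must be explored to determine the flux, nor whether the forces along the trajectory would suffice.

Here we solve both problems. We show that the GK energy flux of a solid or a fluid can be computed from total energies and total forces, with no access to an energy density, atomic energies, atomic virials, or orbitals. For a solid the recipe is as follows. Divide the cell, of volume $\Omega$, into slabs of thickness $\ell/3$ normal to $x$. Reset the atoms of every third slab to their reference positions, and compute the forces $\bar{\mathbf F}_n$ in this configuration. Then

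$$
\hat J=\frac{\ell}{2\Omega}\sum_n\sigma_n\,(\mathbf F_n-\bar{\mathbf F}_n)\cdot\mathbf V_n \tag{2}
$$

differs from the energy flux by the time derivative of a bounded quantity. Here $\mathbf F_n$ and $\mathbf V_n$ are the actual forces and velocities, and $\sigma_n$ is $+1$ in the slab to the right of a reset slab, $-1$ in the slab to its left, and $0$ inside it. In a fluid the atoms are deleted instead of being reset, and the convective flux is recovered from differences of total energies.

Both formulas hold to all orders in the anharmonicity and for many-body forces of any order. They are exact when the slabs are thicker than the range of the forces, and we bound their error when the forces have tails. We also prove that the additional calculation cannot be avoided: no information collected on or near the trajectory determines the flux in general. All the results are analytical, and no simulations are reported.

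## 1 Green-Kubo theory with a local energy density

### 1.1 Nearsighted densities

We treat one Cartesian direction, $x$, at a time. The cell has length $L$ along $x$, cross section $A$, and volume $\Omega=AL$. We regard the system as an infinite rod along $x$, periodic in the transverse directions, and *all distances below are measured along $x$*. Atom $n$ of a configuration $R$ has position $\mathbf R_n$, first coordinate $x_n$, and kinetic energy $K_n$. Sums over $n$ run over one cell.

Let $w(\mathbf r;R)$ be a potential-energy density. It may be continuous, as in density-functional theory (Chetty and Martin 1992), or a sum of delta functions carrying atomic energies. For a smooth function $f(x)$ of compact support we set

$$
W[f;R]=\int f(x)\,w(\mathbf r;R)\,d\mathbf r. \tag{3}
$$

We assume that $W$ is continuously differentiable in the atomic positions, and that it is unchanged when $f$ and $R$ are both translated by $L$. We also assume that it is *nearsighted*, with range $r_c$:

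> **(N)** $W[f;R]=W[f;R']$ whenever $R$ and $R'$ contain the same atoms, at the same positions, within a distance $r_c$ of the support of $f$.

This is the short-sightedness condition of Baroni (2025), extended to the addition and deletion of atoms. The extension is used only for fluids. Condition (N) is needed only around the configurations that actually occur below, and it is relaxed in Sec. 3. The density $w$ is required to exist, but it will never be evaluated.

Let $\partial_nW[f;R]$ be the gradient with respect to $\mathbf R_n$, with $f$ and the periodic images of atom $n$ held fixed. By (N), it depends only on the values of $f$ in a neighborhood of $[x_n-r_c,x_n+r_c]$. It is therefore defined for every smooth $f$.

When $f$ and $R$ are $L$-periodic, we denote by $\mathcal W[f;R]$ the integral of $fw$ over one cell. Its gradient with respect to a displacement of atom $n$ together with all its images is $\partial_nW[f;R]$, because the effects of all the images on one cell add up to the effect of one atom on all the cells. The potential energy per cell and the forces are thus $U(R)=\mathcal W[1;R]$ and $\mathbf F_n=-\partial_nW[1;R]$.

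For any $f$ whose derivative is $L$-periodic we define

$$
\Pi[f;R]=\sum_n\mathbf V_n\cdot\partial_nW[f-f(x_n);R], \tag{4}
$$

where the constant $f(x_n)$ is not differentiated. Each term is the same for all the images of an atom. If $f$ itself is periodic, the chain rule gives

$$
\frac{d}{dt}\mathcal W[f;R]=\Pi[f;R]-\sum_nf(x_n)\,\mathbf F_n\cdot\mathbf V_n. \tag{5}
$$

Eq. (5) holds for any smooth motion, whether or not it obeys Newton's equations.

### 1.2 Energy flux and energy displacement

Consider the weighted flux

$$
I[f]=\sum_nf'(x_n)\,\dot x_nK_n+\Pi[f;R]. \tag{6}
$$

The energy flux is $J=I[x]/\Omega$. This is the first moment of the time derivative of the energy density, written in a form that is well defined in periodic boundary conditions (Ercole et al. 2016; Baroni 2025). For atomic energies it reduces to the usual sum of a convective and a virial term.

Along a Newtonian trajectory $\dot K_n=\mathbf F_n\cdot\mathbf V_n$. For a periodic weight $\varphi$, Eqs. (5) and (6) then give

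$$
I[\varphi]=\frac{d}{dt}\Big(\sum_n\varphi(x_n)K_n+\mathcal W[\varphi;R]\Big). \tag{7}
$$

The weight $x$ can therefore be replaced by any $\theta=x+\varphi$ at the price of a total time derivative. Step-like weights are familiar from the method of planes (Todd et al. 1995) and from lattice theories of energy currents (Kapustin and Spodyneiko 2020).

We use the Einstein-Helfand form of Eq. (1) (Helfand 1960), in which $\kappa$ is the large-$\tau$ limit of

$$
\kappa(\tau)=\frac{\Omega_0}{2k_BT^2\tau}\big\langle\mathcal D(\tau)^2\big\rangle,\qquad\mathcal D(\tau)=\int_0^\tau J\,dt. \tag{8}
$$

The cell used below may consist of several copies of the simulated one, stacked along $x$. Replication changes neither the equations of motion nor $J$, and this is why we distinguish $\Omega$ from $\Omega_0$.

## 2 The energy flux from total energies and forces

The existing exact fluxes all start from a decomposition of the energy. Marcolongo et al. (2016) use the Kohn-Sham energy density, and their expression is implemented in the QEHeat code (Marcolongo et al. 2021). Kang and Wang (2017) distribute the density-functional energy among the atoms. Carbogno et al. (2017) and Knoop et al. (2023) use atomic contributions to the stress, and leave out convection.

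For many-body force fields, fluxes through volumes and planes have been given by Torii et al. (2008), Fan et al. (2015), and Poulos et al. (2025), in terms of individual interaction terms or site energies. Langer et al. (2023) evaluate the flux of machine-learned potentials by unfolding the periodic cell into an open system. Their construction is the closest in spirit to ours, but it differentiates the first moment of the site energies.

Other methods dispense with the flux, by following the relaxation of a temperature profile (Lampin et al. 2013; Puligheddu et al. 2017) or the fluctuations of the particle density (Cheng and Frenkel 2020). They work at finite wavelength and must be extrapolated to the macroscopic limit.

Eq. (7) shows why total forces seem useless for this purpose. Weighted with a periodic function, their work tells us where energy accumulates, but not how much of it circulates around the cell. We will evaluate the forces in an auxiliary system in which this circulation is blocked. There, whatever crosses a plane must accumulate on its far side.

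### 2.1 Auxiliary configurations

Choose a tolerance $\delta>0$ and a period $\ell$ that divides $L$, replicating the cell if necessary, such that

$$
\ell>6(r_c+\delta). \tag{9}
$$

Let $d(x)$ be the distance of $x$ from the nearest multiple of $\ell$. We distinguish the following regions.

| Region | Definition |
|---|---|
| barriers | $d<\ell/6-\delta$ |
| buffers | $\ell/6-\delta\le d\le\ell/6+\delta$ |
| cores | $d>\ell/6+\delta$ |
| ramps (the central parts of the cores) | $d\ge\ell/2-\delta$ |

Each core lies between a *left* buffer and a *right* buffer. By Eq. (9), the buffers are more than $2r_c$ away from the ramps and more than $r_c$ away from the multiples of $\ell$.

Let $\theta(x)$ be a smooth non-decreasing staircase with $\theta(x+\ell)=\theta(x)+\ell$, $\theta(0)=0$, and $\theta(\ell/2)=\ell/2$, which is constant outside the ramps. Then $\varphi=\theta-x$ is periodic and $|\varphi|\le\ell/2$.

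Fix $\eta$ with $0<\eta<\ell/6-\delta-r_c$. Let $s(x)$ be a smooth $\ell$-periodic function with $|s|\le\ell/2$ and

$$
s(x)=\theta(x)-\ell/2\qquad\text{for }\eta\le x\le\ell-\eta. \tag{10}
$$

Thus $s$ equals $-\ell/2$ to the left of a ramp and $+\ell/2$ to its right, and it returns to $-\ell/2$ in the middle of the next barrier.

An *auxiliary configuration* $\bar R(t)$ is any $L$-periodic configuration with three properties:

1. In the cores it contains the same atoms as $R(t)$, with the same positions and velocities.
2. Its atoms in the barriers, if there are any, are at rest.
3. It moves smoothly, except at isolated update times $t_k$. An update has two stages, $\bar R_k^-\to\bar R_k^*\to\bar R_k^+$. The first changes only the content of the right buffers, and the second only that of the left buffers.

The auxiliary atoms need not obey any equation of motion. Bars denote their coordinates, velocities, and total forces.

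### 2.2 The main identity

Define

$$
\begin{aligned}
\Omega\hat{\mathcal D}(\tau)={}&\int_0^\tau\Big[\sum_n\theta'(x_n)\,\dot x_nK_n+\sum_ns(\bar x_n)\,\bar{\mathbf F}_n\cdot\bar{\mathbf V}_n\Big]dt\\
&+\frac\ell2\sum_{0<t_k\le\tau}\Big[U(\bar R_k^-)+U(\bar R_k^+)-2U(\bar R_k^*)\Big].
\end{aligned} \tag{11}
$$

Apart from positions and velocities, this expression contains only total forces and total energies. *For every density satisfying (N), every Newtonian trajectory, and every auxiliary configuration,*

$$
\mathcal D(\tau)=\hat{\mathcal D}(\tau)+P(\tau)-P(0), \tag{12}
$$

*where*

$$
\Omega P=\mathcal W[s;\bar R]-\mathcal W[\varphi;R]-\sum_n\varphi(x_n)K_n. \tag{13}
$$

At an update time, $P$ is evaluated after the update. We prove Eq. (12) in three steps.

We first show that

$$
\Pi[\theta;R]=\Pi[\theta;\bar R]. \tag{14}
$$

If atom $n$ is farther than $r_c$ from the ramps, $\theta-\theta(x_n)$ vanishes around $[x_n-r_c,x_n+r_c]$, and the atom does not contribute to Eq. (4). For any other atom, we may multiply $\theta-\theta(x_n)$ by a cutoff function that equals one around this interval and vanishes slightly beyond it. Wherever the product is non-zero we have $\theta(x)\ne\theta(x_n)$, so a point of a ramp lies between $x$ and $x_n$. The support of the product is therefore within $r_c$ of the ramps, up to an arbitrarily small margin. By (N), the contribution of atom $n$ depends only on the atoms within $2r_c$ of the ramps, up to the same margin. These atoms, including atom $n$, all lie in the cores, where $R$ and $\bar R$ coincide. This proves Eq. (14).

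Next, only moving atoms contribute to $\Pi[\theta;\bar R]$. By property 2 they are farther than $r_c+\eta$ from the multiples of $\ell$. By Eq. (10), $s-\theta$ is then constant around $[\bar x_n-r_c,\bar x_n+r_c]$, so that $\Pi[\theta;\bar R]=\Pi[s;\bar R]$. Since $s$ is periodic, we can apply Eq. (5) to the auxiliary motion. Together with Eq. (14), this gives, between updates,

$$
\Pi[\theta;R]=\frac{d}{dt}\mathcal W[s;\bar R]+\sum_ns(\bar x_n)\,\bar{\mathbf F}_n\cdot\bar{\mathbf V}_n. \tag{15}
$$

Finally, consider an update. The support of $s-\ell/2$ is farther than $r_c$ from the right buffers. By (N), the first stage leaves $\mathcal W[s-\ell/2]=\mathcal W[s]-\frac\ell2U$ unchanged. In the same way, the second stage leaves $\mathcal W[s]+\frac\ell2U$ unchanged. The jump of $\mathcal W[s;\bar R]$ is therefore

$$
\frac\ell2\big[U(\bar R_k^*)-U(\bar R_k^-)\big]-\frac\ell2\big[U(\bar R_k^+)-U(\bar R_k^*)\big]. \tag{16}
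$$

The integral of the time derivative in Eq. (15) equals the total change of $\mathcal W[s;\bar R]$ minus these jumps. Adding the kinetic term of Eq. (6), we obtain

$$
\int_0^\tau I[\theta]\,dt=\Omega\hat{\mathcal D}(\tau)+\mathcal W[s;\bar R]\Big|_0^\tau. \tag{17}
$$

Eq. (12) follows from $\Omega J=I[\theta]-I[\varphi]$ and Eq. (7).

The quantity $P$ is made of energies of the current configurations, with weights bounded by $\ell/2$, so it does not accumulate in time. Precisely, we assume that its root-mean-square deviation from some constant is at most $p$ at all times. This holds, for instance, if the kinetic energy and $\int|w|$ over a cell are bounded on the configurations visited. Let $\hat\kappa(\tau)$ be given by Eq. (8) with $\hat{\mathcal D}$ in place of $\mathcal D$. Eq. (12) and the triangle inequality yield

$$
\Big|\sqrt{\hat\kappa(\tau)}-\sqrt{\kappa(\tau)}\Big|\le p\sqrt{\frac{2\Omega_0}{k_BT^2\tau}}. \tag{18}
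$$

Hence $\hat\kappa(\tau)$ *converges if and only if $\kappa(\tau)$ does, and to the same limit.*

In a multi-component system one also needs the Onsager coefficients that couple energy to the particle fluxes. Let $\mathcal D^q$ be the displacement of a diffusive particle flux. By the Cauchy-Schwarz inequality,

$$
\frac1\tau\big|\langle(\mathcal D-\hat{\mathcal D})\,\mathcal D^q\rangle\big|\le\frac{2p}{\tau}\langle(\mathcal D^q)^2\rangle^{1/2}=\mathcal O(\tau^{-1/2}).
$$

The whole Onsager matrix is thus reproduced, and with it the multi-component conductivity (Bertossa et al. 2019).

Eq. (12) also makes gauge invariance constructive. All the nearsighted densities that integrate to the same $U$ share the same $\hat{\mathcal D}$, and each differs from it by the explicit term (13).

### 2.3 Solids

Suppose that every atom stays within $\delta$ of a reference position, $|x_n-x_n^\circ|\le\delta$. The reference may be crystalline or amorphous, and it need not be a minimum of the energy. We *pin* the atoms with $d(x_n^\circ)\le\ell/6$ by setting $\bar{\mathbf R}_n=\mathbf R_n^\circ$. The other atoms, which we call *live*, have $\bar{\mathbf R}_n=\mathbf R_n$.

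Live atoms never enter the barriers, and neither the actual nor the reference position of a pinned atom lies in a core. Properties 1–3 therefore hold, with no updates.

For live atoms $\theta'(x_n)=s'(x_n)$, and for pinned atoms $\theta'(x_n)=0$. The integrand of Eq. (11) can thus be written as

$$
\frac{d}{dt}\sum_{n\ \rm live}s(x_n)K_n+\sum_{n\ \rm live}s(x_n)\,(\bar{\mathbf F}_n-\mathbf F_n)\cdot\mathbf V_n. \tag{19}
$$

Assign $\sigma_n$ as in Eq. (2), according to the reference positions, and put $s_n=-\sigma_n\ell/2$. A live atom outside the ramps has $s(x_n)=s_n$. An atom inside a ramp has $\bar{\mathbf F}_n=\mathbf F_n$, because its force depends only on the atoms within $2r_c$, which are in the core. We can therefore replace $s(x_n)$ by $s_n$ in the last sum, which becomes $\Omega\hat J$. We conclude that

$$
J=\hat J+\dot P_{\rm s},\qquad P_{\rm s}=P+\frac1\Omega\sum_{n\ \rm live}s(x_n)K_n, \tag{20}
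$$

with $\hat J$ given by Eq. (2). The convective part of $J$ has not been neglected. Eq. (18) applies to the integral of $\hat J$, with $p$ referring to $P_{\rm s}$.

### 2.4 Fluids

Diffusing atoms have no reference positions, so we leave the barriers empty. We group the atoms into *units*, which may be whole molecules or single atoms, and take $\delta$ larger than their radius.

At the update time $t_k$ we keep the units whose centers satisfy $d>\ell/6$, and delete the others. Until the next update, $\bar R(t)$ consists of the kept atoms at their actual positions. The next update must occur before any atom gets farther than $\delta$ from where the center of its unit was at $t_k$.

With this rule kept atoms never enter the barriers and deleted atoms never enter the cores, so properties 1 and 2 hold. If a unit changes status at an update, its old and new centers lie on opposite sides of a plane $d=\ell/6$. Its atoms are within $\delta$ of both centers, and hence of this plane. The whole unit therefore lies in one buffer, and property 3 holds as well.

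Eq. (11) now requires one force calculation per sample, on about two thirds of the atoms of the cell, and two further calculations per update. Their number does not depend on the size of the system or on how many units change status. For a molecular liquid, all of them are calculations on slabs of intact molecules separated by vacuum.

In a covalent liquid, deletion leaves dangling bonds, which may spoil condition (N). Properties 1–3 allow one to saturate these bonds with extra atoms in the buffers, and Eq. (12) is unaffected by doing so.

## 3 Interactions of unlimited range

First-principles forces do not vanish beyond a finite distance. Write $U=U_0+U_1$, where $U_0$ has a density $w_0$ of range $r_c$. Let $\mathbf F_n^1$ be the forces due to the tail $U_1$, and let $\sum_n\mathbf a_n\cdot\mathbf V_n$ be its contribution to $\Omega J$. If the tail has a density $w_1$, then $\mathbf a_n=\partial_nW_1[x-x_n]$. The splitting is needed only for the analysis, and $\hat{\mathcal D}$ is still computed with the full $U$.

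### 3.1 The remainder

We apply the argument of Sec. 2.2 to $w_0$. Eq. (17) does not use the equations of motion, so it holds with the forces and energies of $U_0$. Eq. (7) acquires the term $-\sum_n\varphi(x_n)\mathbf F_n^1\cdot\mathbf V_n$ on its right-hand side, because $\dot K_n$ now contains the tail forces. With $P$ built from $w_0$, the right-hand side of Eq. (12) therefore acquires a remainder $\mathcal R$, given exactly by

$$
\begin{aligned}
\Omega\mathcal R(\tau)={}&\int_0^\tau\Big[\sum_n\big(\mathbf a_n+\varphi(x_n)\mathbf F_n^1\big)\cdot\mathbf V_n-\sum_ns(\bar x_n)\,\bar{\mathbf F}_n^1\cdot\bar{\mathbf V}_n\Big]dt\\
&-\frac\ell2\sum_{0<t_k\le\tau}\Big[U_1(\bar R_k^-)+U_1(\bar R_k^+)-2U_1(\bar R_k^*)\Big].
\end{aligned} \tag{21}
$$

Any part of $U_1$ that is known in closed form can be accounted for exactly by evaluating its contribution to Eq. (21).

To bound what is left, consider either of the constructions of Secs. 2.3 and 2.4, with updates at fixed intervals $\Delta$. Suppose that $|\mathbf a_n|$, $\ell|\mathbf F_n^1|$, and $\ell|\bar{\mathbf F}_n^1|$ never exceed $\varepsilon$. Suppose also that each stage of an update changes $U_1$ by at most $\varepsilon\delta/\ell$ per atom added or deleted. Since $|\varphi|$ and $|s|$ are at most $\ell/2$, Eq. (21) gives

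$$
|\mathcal R(\tau)|\le\varepsilon\,\nu\,\tau\Big(2v+\frac{\delta}{2\Delta}\Big), \tag{22}
$$

where $\nu$ is the number density and $v$ is a bound on the mean atomic speed. Such a bound exists at fixed total energy.

Now fix the simulated cell and increase $r_c$, taking for $\ell$ the smallest multiple of the cell length that satisfies Eq. (9). If the kinetic energy and $\int|w_0|$ per unit volume stay bounded, then $p=\mathcal O(\ell)$, and

$$
\Big|\sqrt{\hat\kappa(\tau)}-\sqrt{\kappa(\tau)}\Big|=\mathcal O\big(\ell\,\tau^{-1/2}+\varepsilon\,\tau^{1/2}\big). \tag{23}
$$

If $\varepsilon$ decays exponentially with $r_c$, a period $\ell\propto\ln\tau$ makes this error $\mathcal O(\tau^{-1/2}\ln\tau)$. More generally, *the exact conductivity is recovered whenever $\varepsilon=o(1/r_c)$*. It suffices to take $r_c=\lambda\sqrt\tau$, with $\lambda$ tending to zero slowly enough. No assumption on the decay of time correlations has been made.

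For solids the effect of the tails can be bounded independently of the cell size. Combining Eqs. (19) and (21), we find

$$
J=\hat J+\dot P_{\rm s}+\frac1\Omega\sum_n\mathbf b_n\cdot\mathbf V_n,
$$

where $\mathbf b_n=\mathbf a_n+\varphi(x_n)\mathbf F_n^1$ for pinned atoms, and

$$
\mathbf b_n=\mathbf a_n+\varphi(x_n)\mathbf F_n^1-s_n\bar{\mathbf F}_n^1-\big(s(x_n)-s_n\big)\mathbf F_n^1 \tag{24}
$$

for live ones. Let $\varepsilon$ now bound only the root-mean-square values of $\mathbf a_n$, $\ell\mathbf F_n^1$, and $\ell\bar{\mathbf F}_n^1$. The root-mean-square value of $\mathbf b_n$ is then at most $3\varepsilon$, and the same is true of its average over replicas.

Maxwellian velocities are independent of each other and of the positions. The extra flux therefore has mean square at most $9\varepsilon^2\nu k_BT/(M\Omega_0)$, where $M$ is the smallest atomic mass. The root-mean-square value of its time integral is at most $\tau$ times that of the flux, so that

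$$
\Big|\sqrt{\hat\kappa(\tau)}-\sqrt{\kappa(\tau)}\Big|\le p\sqrt{\frac{2\Omega_0}{k_BT^2\tau}}+3\varepsilon\sqrt{\frac{\nu\tau}{2MT}}. \tag{25}
$$

### 3.2 Electrostatic interactions

Coulomb forces fit into this scheme because locality is needed only along $x$. The potential of a unit charge repeated with the transverse periodicity is

$$
-\frac{2\pi}{A}|x|+\frac{2\pi}{A}\sum_{\mathbf G\ne0}\frac{e^{i\mathbf G\cdot\mathbf r_\perp-G|x|}}{G}, \tag{26}
$$

where the $\mathbf G$'s are the transverse reciprocal-lattice vectors.

Suppose that the charge is carried by neutral groups of bounded size and number density. Their charge distributions may depend on the nearby atoms, provided that they and their derivatives are bounded. For two groups that do not overlap along $x$, the first term of Eq. (26) is linear in the coordinates, and it drops out by neutrality. The other terms, and their gradients, decay exponentially at the rate of the smallest $G$. Assign the energy of each pair in equal parts to its two groups, and place in $U_1$ the pairs beyond a smooth cutoff. Then $\varepsilon$ is exponentially small in $r_c$ at fixed cross section, and Eq. (23) applies.

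This layer-by-layer summation corresponds to zero electric displacement along $x$. It exceeds the usual Ewald energy by $2\pi\mu_x^2/\Omega$, where $\mu_x$ is the dipole of the cell (Smith 1981; Yeh and Berkowitz 1999). If ordinary Ewald boundary conditions are used, the difference must be counted in $U_1$. It does not decay with $r_c$, but it can be corrected through Eq. (21) when $\mu_x$ and its derivatives are known.

For self-consistent electrons, the analogous boundary condition is that of a fixed displacement field (Stengel et al. 2009). Whether a given electronic-structure method then has small tails, in both the actual and the auxiliary configurations, is the physical question of nearsightedness (Prodan and Kohn 2005). It is a hypothesis of our results, and we do not prove it.

## 4 Data analysis

### 4.1 Fluctuations of the new flux

In a solid, $\hat J$ is a stationary process to which cepstral analysis (Ercole et al. 2017; Bertossa et al. 2019) can be applied directly. For Maxwellian velocities its variance is

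$$
\langle\hat J^2\rangle=\frac{\ell^2k_BT}{4\Omega^2}\sum_{n\ \rm live}\frac{\langle|\mathbf F_n-\bar{\mathbf F}_n|^2\rangle}{M_n} \tag{27}
$$

when the cell is not replicated. At fixed $\ell$ this scales as $1/\Omega$, like the variance of a conventional flux. Likewise, $\Omega p^2$ stays bounded whenever the local energies in Eq. (13) have summable spatial covariances. The bounds (18) and (25) are then uniform in the size of the cell.

For finite-range forces, Eq. (20) implies that the power spectra of $\hat J$, $J$, and $P_{\rm s}$ satisfy, wherever they exist,

$$
\Big|\sqrt{\hat S(\omega)}-\sqrt{S(\omega)}\Big|\le|\omega|\sqrt{S_P(\omega)}. \tag{28}
$$

Since $P_{\rm s}$ contains energy fluctuations of wavelength $\ell$, the spectrum of $\hat J$ may have more structure at low frequency than that of $J$. The period should therefore be no longer than the range of the forces requires.

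In a fluid updated at fixed intervals $\Delta$, the series to analyze is

$$
\frac{\hat{\mathcal D}((k+1)\Delta)-\hat{\mathcal D}(k\Delta)}{\Delta}.
$$

It is stationary, because the kept units are determined by the current configuration at each update. By Eq. (12), it differs from the time-averaged flux by the increments of a stationary sequence, which do not affect the limit of Eq. (8).

### 4.2 Work-flow

1. Run an equilibrium MD simulation with any method that provides energies and forces.
2. Choose $\ell$ according to Eq. (9), replicating the stored configurations if the cell is too short.
3. For each sample, pin or delete the atoms as in Secs. 2.3 and 2.4, and compute the forces with numerical settings equivalent to those of the MD run.
4. Evaluate Eq. (2) for a solid, or the increments of Eq. (11) for a fluid.
5. Estimate the zero-frequency spectrum, together with that of any diffusive particle fluxes.
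6. Check the result by increasing $\ell$. For finite-range forces it is independent of $\ell$ once Eq. (9) holds.

Each Cartesian component of the flux needs its own auxiliary calculation. One component suffices for an isotropic system.

## 5 A few representative examples

### 5.1 Two elementary checks

Consider a chain with displacements $u_n$ and an arbitrary nearest-neighbor potential $\phi(u_{n+1}-u_n)$. Only the live atoms adjacent to a pinned slab contribute to Eq. (2). If atom $n-1$ is pinned and atom $n$ is live,

$$
(F_n-\bar F_n)V_n=-\phi'(u_n-u_{n-1})\,V_n+\frac{d}{dt}\phi(u_n).
$$

This is the power transmitted through the bond, plus a total derivative. Each period has two such bonds, each with weight $\ell/2$, as it should.

Next, consider a free atom with internal energy $e^\circ$ flying to the right. Over one period it crosses a ramp, which contributes $\ell K$ to Eq. (11). It is then deleted in a right buffer and restored in a left one, and each event contributes $\ell e^\circ/2$. The total, $\ell(K+e^\circ)$, is the correct convective energy displacement.

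### 5.2 A twisted ring: why the trajectory is not enough

One might hope to avoid the auxiliary calculation by using the forces, force constants, or higher derivatives along the trajectory. We now show that this is impossible. *There are smooth finite-range potentials that have the same energy shell, and coincide on a neighborhood of all the configurations accessible on it, but whose Einstein-Helfand conductivities differ by an amount that grows without bound.*

Take $N\ge3$ atoms of mass $M$ attached to the sites $x_n^\circ=na$ of a periodic chain, with $L=Na$. Let $\xi_n$ be the longitudinal displacement of atom $n$, and $z_n=|z_n|e^{i\alpha_n}$ its transverse position. Set

$$
U=\frac k2\sum_n\Big[\xi_n^2+\frac{(|z_n|^2-\rho^2)^2}{\rho^2}+|z_{n+1}-z_n|^2\Big], \tag{29}
$$

in a cell much wider than $\rho$. Let $\chi(z,z')$ be a smooth function with $|\chi|\le\pi$. We require it to equal $\arg(z'/z)$ when both moduli are within $\rho/2$ of $\rho$ and this angle is at most $\pi/2$ in magnitude. Define

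$$
U_c=U+c\sum_n\chi(z_n,z_{n+1}). \tag{30}
$$

We locate the site terms at the sites and the bond terms at the bond midpoints. This gives a density of range $a$ for configurations with $|\xi_n|<a/4$.

Choose an energy $E>0$ so small that, in the open set $\mathcal U=\{U<2E\}$, all the atoms satisfy

$$
|\xi_n|<\frac a4,\qquad\big||z_n|-\rho\big|<\frac\rho2,\qquad|\arg(z_{n+1}/z_n)|<\min\Big(\frac\pi2,\frac{2\pi}N\Big).
$$

The sum in Eq. (30) is then a multiple of $2\pi$ whose magnitude is less than $2\pi$, so it vanishes. Hence $U_c=U$ throughout $\mathcal U$. If $|c|<E/(\pi N)$, we also have $U_c>E$ outside $\mathcal U$. All these potentials therefore have the same energy shell at energy $E$, the same microcanonical ensemble, and the same trajectories.

Their fluxes are different. Locally the added bond energy is $c(\alpha_{n+1}-\alpha_n)$. In Eq. (4) with $f=x$, atom $n$ thus acquires the term

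$$
c\,\dot\alpha_n\big[(x_n^\circ-a/2-x_n)-(x_n^\circ+a/2-x_n)\big]=-ca\,\dot\alpha_n,
$$

so that

$$
\Omega J_c=\Omega J_0-ca\,B,\qquad B=\sum_n\dot\alpha_n. \tag{31}
$$

The reflection $x\to-x$ preserves the ensemble and the dynamics. It reverses $J_0$ and leaves $B$ unchanged, so the two are uncorrelated at all times.

The angular momentum $\mathcal L=M\sum_n|z_n|^2\dot\alpha_n$ is conserved, which gives $\langle\mathcal L\int_0^\tau B\,dt\rangle=\tau\langle\mathcal LB\rangle$. The ensemble is symmetric under the reversal of each atomic velocity separately, and therefore $\langle\mathcal LB\rangle=M\sum_n\langle|z_n|^2\dot\alpha_n^2\rangle>0$. The Cauchy-Schwarz inequality, used as by Mazur (1969), now gives, with $\Omega_0=\Omega$,

$$
\kappa_c(\tau)-\kappa_0(\tau)=\frac{c^2a^2}{2\Omega k_BT^2\tau}\Big\langle\Big(\int_0^\tau B\,dt\Big)^2\Big\rangle\ge\frac{c^2a^2\langle\mathcal LB\rangle^2}{2\Omega k_BT^2\langle\mathcal L^2\rangle}\,\tau. \tag{32}
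$$

A procedure that evaluates the energy surface only inside $\mathcal U$, however often and to whatever order, returns the same answer for $U_c$ as for $U$. By Eq. (32), it is wrong for at least one of them.

Physically, $U_c$ describes a closed shaft under uniform torsion. The torque exerts no net force on any atom, but it transmits power when the shaft turns. The extra flux is locally, but not globally, a time derivative, as in the topological theory of ionic transport (Grasselli and Baroni 2019). Eq. (2) does detect it, because pinning part of the shaft while the rest turns takes the system outside $\mathcal U$.

The example also shows that, in the theorem of Baroni (2025), it is not enough for the two densities to give the same forces on the accessible configurations.

## 6 Outlook

Under the nearsightedness assumption on which gauge invariance already rests, the GK energy flux is available from any method that supplies total energies and forces. It costs one auxiliary force calculation per sample and direction, plus two calculations per update in a fluid, and the electronic-structure code does not have to be modified.

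Three matters remain open. The auxiliary cell must be about three times as long as the range of the force constants, so for small simulated cells the extra calculation is more expensive than an MD step. The size of the tails has to be assessed for each material and method, particularly when the macroscopic electric field is treated with ordinary Ewald boundary conditions. Finally, we have not analyzed the errors due to time discretization and to incomplete self-consistency. A numerical comparison with the existing density-functional flux would address all three, and is the natural next step before applications to hybrid functionals and correlated methods.
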